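\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{xtheorem}{Theorem}
\newtheorem{xlemma}{Lemma}
\newtheorem{xcorollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Wh}{\mathcal{W}}
\newcommand{\Fun}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle #1\rangle_{q,t}}

\begin{document}

\title[Graded multiplicities as traces]{Graded multiplicities in the
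exterior algebra as traces on the zero weight space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graded multiplicity of a small representation of a simple Lie algebra in
the exterior algebra is governed by the Weyl group action on its zero weight
space. We show that in the simply laced case the zero weight space governs
the graded multiplicity of every representation, once it is deformed by the
quantum group. For $\sll_n$ the multiplicity of any character in the
two-parameter Macdonald kernel is the trace of an explicit product of $n-1$
rank one operators. For all simply laced algebras the graded multiplicity in
the exterior algebra is the trace of one $6j$-operator. In all types we bound
an arbitrary graded multiplicity by that of the trivial representation.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{}

Consider a complex simple Lie algebra $\g$ of rank $r$, with exponents
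$d_1\le\dots\le d_r$, and its simple modules $V(\lambda)$. It is an old
problem to describe the polynomials
\begin{equation*}
 \GM_\lambda(q)=\sum_{k\ge0}[\Lambda^k\g:V(\lambda)]\,q^k .
\end{equation*}
One has $\GM_0(q)=\prod_i(1+q^{2d_i+1})$, and by Kostant's theorem \cite{Ko}
the number $N_\lambda=2^{-r}\GM_\lambda(1)$ is the multiplicity of
$V(\lambda)$ in $V(\rho)\otimes V(\rho)$. Bazlov \cite{Ba} found
$\GM_\lambda$ when $\lambda$ is a dominant root, proving a conjecture of
Joseph \cite{J}. His starting point is the identity
\begin{equation}\label{eq:start}
 \GM_\lambda(-q)=\GM_0(-q)\,\langle\chi_\lambda\rangle_{q,q^2},
\end{equation}
where $\av{\chi_\lambda}$ is the average of the character of $V(\lambda)$
against Macdonald's weight.

Dominant roots are examples of small weights: $\lambda$ lies in the root
lattice, and twice a root is never a weight of $V(\lambda)$. For small
$\lambda$, Reeder \cite{R} conjectured a formula for $\GM_\lambda$ in terms
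of the Weyl group module $V(\lambda)[0]$. It has been verified case by case;
see \cite{DT1,DT2} and the account in \cite{RS}. For other $\lambda$ the Weyl
group module does not determine $\GM_\lambda$, as one sees already for
$\sll_2$. The purpose of this paper is to find what replaces it.

Fix a real number $0<v<1$, put $q=v^2$, and let $L(\lambda)$ be the simple
module over the quantum group $\U=U_v(\g)$. Each simple root $\alpha_i$
gives a decomposition of $L(\lambda)[0]$ into parts of spin $m=0,1,2,\dots$,
where spin $m$ refers to the $(2m+1)$-dimensional module of the corresponding
copy of $U_v(\sll_2)$. Let $B_i(u)$ act on the part of spin $m$ by the scalar
\begin{equation*}
 \beta_m(u)=\prod_{j=1}^m\frac{u-q^j}{1-uq^j}.
\end{equation*}
Our first result is that for $\g=\sll_n$, every dominant $\lambda$, and
independent parameters $q$ and $t$,
\begin{equation*}\label{eq:A}
 \av{\chi_\lambda}
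 =\Tr_{L(\lambda)[0]}B_1(t)\,B_2(t^2)\cdots B_{n-1}(t^{n-1}).
\tag{$*$}
\end{equation*}
At $t=q^2$ this gives all graded multiplicities in $\Lambda\sll_n$. At $q=0$
it becomes the formula of Lascoux, Leclerc and Thibon \cite{LLT} for the
generalized exponents.

Now let $\g$ be any simply laced algebra, with highest root $\theta$. Put
$A=L(\theta)^{\otimes r}$, and let $\xi\in A$ be a nonzero skew-symmetric
tensor in $L(\theta)[0]^{\otimes r}$; it is unique up to a scalar. We shall
see that $\xi$ determines an isometric intertwiner
$\Phi:L(\rho)\to L(\rho)\otimes A$. The space
\begin{equation*}
 M_\lambda=\Hom_\U(L(\rho),L(\lambda)\otimes L(\rho))
\end{equation*}
has dimension $N_\lambda$, and is identified with the space of those vectors
of $L(\lambda)[0]$ in which only the spins $0$ and $1$ occur. For small
$\lambda$ this is the whole zero weight space. Define an operator $X_\lambda$
on $M_\lambda$ by $X_\lambda f=(1\otimes\Phi^*)(f\otimes1)\Phi$. Our second
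result is that for every dominant $\lambda$
\begin{equation*}\label{eq:B}
 \GM_\lambda(-q)=\prod_{i=1}^r(1-q^{2d_i+1})\cdot\Tr_{M_\lambda}X_\lambda .
\tag{$**$}
\end{equation*}
Since $v$ ranges over an interval, this determines the polynomial
$\GM_\lambda$.

Formula \eqref{eq:B} suggests that the ratio $\GM_\lambda/\GM_0$ is at most
$N_\lambda$. We prove this for every simple $\g$, every $\lambda$ and every
real $x$:
\begin{equation*}\label{eq:C}
 |\GM_\lambda(x)|\le N_\lambda\,|\GM_0(x)| .
\tag{$*{*}*$}
\end{equation*}
Equality holds at $x=1$.

\subsection{}

To prove \eqref{eq:A}, we let the characters of $\U$ act in Soibelman's
representation \cite{So} attached to a Coxeter element. The diagonal matrix
entries of this action are traces on the zero weight space. On the other
hand, the action is multiplication by characters in the basis of
$q$-Whittaker polynomials, and the Cauchy identity sums its diagonal entries
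to the Macdonald average. The link between Coxeter cells and Toda systems is
well known, see \cite{HKKR}. The shape of the formula is that of the matrix
model of Killip and Nenciu \cite{KN} for the circular $\beta$-ensembles,
which corresponds to $t=q^k$, $q\to1$.

The proof of \eqref{eq:B} uses the vector-valued characters of Etingof and
Kirillov \cite{EK}. Their argument for $\sll_n$ relies on a module with
one-dimensional zero weight space, and here the vector $\xi$ takes the place
of that module. Lemma \ref{l:pair} below is their orthogonality argument, and
Lemma \ref{l:span} is a form of the restriction theorem of Balagovi\'c
\cite{Bal}; we include short proofs of both.

\begin{remark}
Up to normalization, $B_i(u)$ is a simple reflection of the dynamical Weyl
group \cite{EV2}. Etingof and Varchenko \cite{EV1} write Macdonald's
operators for $\sll_n$ and $t=q^k$ as traces of exchange matrices; the point
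of \eqref{eq:A} is the factorization into rank one operators. For the
representations of $\sll_n$ in the first layer, $\av{\chi_\lambda}$ is given
by Stembridge's product formula \cite{S1}. Recurrences valid in all types
are in \cite{S2}, and an explicit formula for $\lambda$ near $2\rho$ is in
\cite{R}.
\end{remark}

These results fall short of a full solution in two ways. The traces in
\eqref{eq:A} and \eqref{eq:B} are not sums of positive terms, so we do not
obtain a counting rule for the coefficients of $\GM_\lambda$. Also,
\eqref{eq:B} does not cover the types $B$, $C$, $F$, $G$, where the quantum
group assigns different parameters to long and short roots.

\subsection{}

Section \ref{sect:1} recalls Macdonald's weight and three identities for
$q$-Whittaker polynomials, and section \ref{sect:2} fixes the conventions for
quantum groups. Section \ref{sect:3} computes the action of characters on the
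Fock space. In section \ref{sect:4} we find the trace of the intertwiner
$\Phi$. The three formulae above are proved in section \ref{sect:5}.

\section{Characters and Macdonald's weight}\label{sect:1}

\subsection{Notation}

We write $R$, $R^+$, $W$, $P$, $P^+$ for the roots, the positive roots, the
Weyl group, the weight lattice and the dominant weights of $\g$. The simple
roots are $\alpha_i$, the simple reflections $s_i$, the fundamental weights
$\omega_i$, and $\rho=\sum_i\omega_i$. For $\mu\in P$ put
$\mu_i=(\mu,\alpha_i^\vee)$, and let $|\mu|$ be the length of $\mu$.

The elements of $\R[P]$ are regarded as functions on the compact torus. We
put $\overline{e^\mu}=e^{-\mu}$, and denote by $[f]_0$ the integral of $f$
over the torus. The characters $\chi_\lambda=\ch V(\lambda)$ satisfy
\begin{equation}\label{eq:orth}
 [\chi_\lambda\bar\chi_\mu\Delta]_0=|W|\,\delta_{\lambda\mu},
 \qquad \Delta=\prod_{\alpha\in R}(1-e^\alpha),
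\end{equation}
and $\chi_\rho=e^\rho\prod_{\alpha\in R^+}(1+e^{-\alpha})$.

\subsection{The Macdonald average}

Let $(z;q)_j=\prod_{l=0}^{j-1}(1-zq^l)$. For $0<q<1$ and $0\le t<1$ put
\begin{equation*}
 \Delta_{q,t}=\prod_{\alpha\in R}
 \frac{(e^\alpha;q)_\infty}{(te^\alpha;q)_\infty},
 \qquad \av{f}=\frac{[f\Delta_{q,t}]_0}{[\Delta_{q,t}]_0}.
\end{equation*}
(Our $t$ is the $t^{-2}$ of \cite{Ba}.) Clearly $\av{\bar f}=\av{f}$. The
graded character of $\Lambda\g$ is
\begin{equation}\label{eq:char}
 \sum_\lambda\GM_\lambda(-q)\chi_\lambda
 =(1-q)^r\prod_{\alpha\in R}(1-qe^\alpha)
 =(1-q)^r\Delta_{q,q^2}/\Delta ,
\end{equation}
so \eqref{eq:start} follows from \eqref{eq:orth}.

\subsection{$q$-Whittaker polynomials}

Let $\g=\sll_n$, with the simple roots numbered along the diagram. For
$\mu\in P^+$ let $\Wh_\mu\in\R[P]^W$ be the Macdonald polynomial with $t=0$.
These form a basis of $\R[P]^W$. Put
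\begin{equation*}
 (q)_\mu=\prod_{i=1}^{n-1}(q;q)_{\mu_i},\qquad
 \deg\mu=\sum_{i=1}^{n-1}i\mu_i .
\end{equation*}
We need the Pieri rule, the norm formula and the Cauchy identity, which are
the case $t=0$ of results in \cite[VI, \S\S4, 6, 9]{M}:
\begin{gather}
 \chi_{\omega_k}\Wh_\mu=\sum_{\nu\in W\omega_k}
 \Bigl(\prod_{i:\,\nu_i=-1}(1-q^{\mu_i})\Bigr)\Wh_{\mu+\nu},
 \label{eq:pieri}\\
 [\Wh_\mu\overline{\Wh}_\nu\Delta_{q,0}]_0=C\,(q)_\mu\,\delta_{\mu\nu},
 \label{eq:norm}\\
 \sum_{\mu\in P^+}\frac{t^{\deg\mu}}{(q)_\mu}\Wh_\mu\overline{\Wh}_\mu
 =C'\prod_{\alpha\in R}\frac1{(te^\alpha;q)_\infty},\qquad 0\le t<1.
 \label{eq:cauchy}
\end{gather}
Here $C>0$ depends only on $q$ and $n$, and
$C'=(t^n;q)_\infty/(t;q)_\infty^n$. In \eqref{eq:pieri} the coefficient
vanishes when $\mu+\nu$ is not dominant. Identity \eqref{eq:cauchy} is the
Cauchy identity for $GL_n$ in the variables $x_i$ and $tx_i^{-1}$; the
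summation over the number of columns of length $n$ gives the factor
$1/(t^n;q)_\infty$, which has been moved to the right-hand side.

\section{Quantum group}\label{sect:2}

In sections \ref{sect:2}--\ref{sect:4} the algebra $\g$ is simply laced.

\subsection{Modules}

The real algebra $\U=U_v(\g)$ has generators $e_i$, $f_i$, $k_i^{\pm1}$, with
$[e_i,f_i]=(k_i^2-k_i^{-2})/(v-v^{-1})$ and the coproduct
\begin{equation*}
 e_i\mapsto e_i\otimes k_i^{-1}+k_i\otimes e_i,\quad
 f_i\mapsto f_i\otimes k_i^{-1}+k_i\otimes f_i,\quad
 k_i\mapsto k_i\otimes k_i .
\end{equation*}
By a module we mean a finite-dimensional real module
$L=\bigoplus_{\nu\in P}L[\nu]$ in which $k_i$ acts on $L[\nu]$ by
$v^{\nu_i/2}$. Modules are semisimple, and the simple module $L(\lambda)$ has
character $\chi_\lambda$; see \cite{KS}. Each module has a Euclidean scalar
product $(\,,)$ for which the weight spaces are orthogonal and $f_i$ is
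adjoint to $e_i$. The product form on a tensor product has the same
properties. Hence the adjoint $\Phi^*$ of an intertwiner is an intertwiner.

\subsection{Spins}

Let $\U_i$ be generated by $e_i$, $f_i$, $k_i^{\pm1}$. The simple $P$-graded
$\U_i$-modules are the modules $L_i(\mu)$, $\mu\in P$, $\mu_i\ge0$, with
weights $\mu,\mu-\alpha_i,\dots,s_i\mu$. Those which have the weight zero are
the $L_i(m\alpha_i)$. A vector of $L[0]$ has \emph{$i$-spin $m$} if it lies
in the isotypic component of $L_i(m\alpha_i)$. For each $i$, the space $L[0]$
is the orthogonal sum of its parts of $i$-spin $m=0,1,\dots$. For a function
$F$ of $m$, we denote by $F(\mathbf m_i)$ the operator acting on these parts
by the scalars $F(m)$. Thus $B_i(u)=\beta_{\mathbf m_i}(u)$.

\subsection{Intertwiners}\label{subsect:prv}

Let $l_\mu$ be a highest weight vector of $L(\mu)$, and let $Y$ be a module.
For an intertwiner $\Phi:L(\mu)\to L(\mu)\otimes Y$ we can write
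$\Phi(l_\mu)=l_\mu\otimes\langle\Phi\rangle+\cdots$, where
$\langle\Phi\rangle\in Y[0]$ and the other terms have first factor of lower
weight. We use the quantum version of the theorem of Parthasarathy, Ranga Rao
and Varadarajan, see \cite[\S4]{Bal}:

\emph{the map $\Phi\mapsto\langle\Phi\rangle$ is injective, and its image
consists of the $y\in Y[0]$ such that $e_i^{\mu_i+1}y=0$ for all $i$.}

The condition means that only $i$-spins $m\le\mu_i$ occur in $y$. The same
holds with the tensor factors in the other order, which gives the description
of $M_\lambda$ in the introduction. It also holds for lowest weight vectors.

\subsection{Functions on the quantum $SL_2$}\label{subsect:O}

Let $\Fun$ be the algebra of matrix coefficients of $U_v(\sll_2)$-modules. It
is generated by the coefficients
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of the
two-dimensional module, with defining relations
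\begin{gather*}
 ab=vba,\quad ac=vca,\quad bd=vdb,\quad cd=vdc,\quad bc=cb,\\
 ad-vbc=da-v^{-1}bc=1 .
\end{gather*}
The weights of the two vectors in a matrix coefficient give a bigrading, in
which $a,b,c,d$ have bidegrees $(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$. Put
$\zeta=-v^{-1}bc$. The Haar functional $h$ takes the value $1$ on $1$ and
vanishes on the coefficients of nontrivial simple modules. It satisfies
$h(\zeta^l)=(1-q)/(1-q^{l+1})$, see \cite[Ch.~4]{KS}. Equivalently, for any
polynomial $p$,
\begin{equation}\label{eq:haar}
 h(p(\zeta))=(1-q)\sum_{j\ge0}q^jp(q^j).
\end{equation}

The algebra $\Fun$ acts on the Fock space $\F$ with basis $\ket j$, $j\ge0$,
by
\begin{equation*}
 a\ket j=(1-q^j)\ket{j-1},\quad d\ket j=\ket{j+1},\quad
 b\ket j=v^j\ket j,\quad c\ket j=-v^{j+1}\ket j .
\end{equation*}
The relations are checked at once. We have $\zeta\ket j=q^j\ket j$, and an
element of bidegree $(k,k)$ sends $\ket j$ to a multiple of $\ket{j-k}$.

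\section{The action of characters on the Fock space}\label{sect:3}

In this section $\g=\sll_n$.

\subsection{Operators $H_L$}

Take $n-1$ copies $\F_1,\dots,\F_{n-1}$ of $\F$. Their tensor product
$\mathbb F$ has the basis
$\ket\mu=\ket{\mu_1}\otimes\dots\otimes\ket{\mu_{n-1}}$, $\mu\in P^+$. Let
$L$ be a $\U$-module. Restrict it to $\U_i$, form the matrix of its matrix
coefficients, and let the entries act on $\F_i$. This gives an element
$S_i^L\in\End L\otimes\End\mathbb F$, independent of the choice of a basis in
$L$. Put
\begin{equation*}
 H_L=\Tr_L\bigl(S_1^LS_2^L\cdots S_{n-1}^L\bigr)\in\End\mathbb F .
\end{equation*}

\begin{proposition}\label{p:H}
$(i)$ Under the identification $\ket\mu\mapsto\Wh_\mu$ of $\mathbb F$ with
$\R[P]^W$, the operator $H_L$ is multiplication by $\overline{\ch L}$.

$(ii)$ Let $H_L(\mu)$ be the coefficient of $\ket\mu$ in $H_L\ket\mu$. Then
for $0\le u_i<1$
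\begin{equation*}
 \prod_{i=1}^{n-1}(1-u_i)\sum_{\mu\in P^+}
 u_1^{\mu_1}\cdots u_{n-1}^{\mu_{n-1}}H_L(\mu)
 =\Tr_{L[0]}B_1(u_1)\cdots B_{n-1}(u_{n-1}).
\end{equation*}
\end{proposition}

We first carry out the summation in rank one.

\subsection{Rank one}

Let $\varphi_m\in\Fun$ be the diagonal matrix coefficient of the zero weight
vector in the simple module of dimension $2m+1$. It is a combination of
monomials of length $2m$ and bidegree $(0,0)$ in $a,b,c,d$. Such a monomial
contains $a$ as often as $d$, and $b$ as often as $c$. By the relations,
$\varphi_m=p_m(\zeta)$ for a polynomial $p_m$ of degree at most $m$ (a little
$q$-Legendre polynomial). Applying the counit, we get $p_m(0)=1$.

\begin{xlemma}\label{l:one}
For $|u|<1$ one has $(1-u)\sum_{j\ge0}u^jp_m(q^j)=\beta_m(u)$.
\end{xlemma}
\begin{proof}
Write $p_m(x)=\sum_{l=0}^mc_lx^l$. The left-hand side equals
\begin{equation*}
 g(u)=\sum_{l=0}^mc_l\,\frac{1-u}{1-uq^l}.
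\end{equation*}
This is a polynomial of degree at most $m$ divided by
$\prod_{l=1}^m(1-uq^l)$, and $g(1)=c_0=1$. For $1\le l\le m$, formula
\eqref{eq:haar} shows that $g(q^l)$ is a multiple of
$h(\zeta^{l-1}\varphi_m)$. Now $\zeta^{l-1}$ is a matrix coefficient of the
$(2l-2)$th tensor power of the two-dimensional module. That power has no
constituent of spin $m$, so $h(\zeta^{l-1}\varphi_m)=0$. Thus $g$ vanishes at
$q,\dots,q^m$, and these conditions determine $g$.
\end{proof}

\subsection{Proof of the Proposition}

The operator $S_i^L$ changes weights in $L$ by multiples of $\alpha_i$. The
simple roots are linearly independent, so only the weight preserving part of
each factor contributes to the trace. If $S_i^\nu$ denotes the block of
$S_i^L$ from $L[\nu]$ to $L[\nu]$, then
\begin{equation}\label{eq:blocks}
 H_L=\sum_\nu\Tr_{L[\nu]}\bigl(S_1^\nu\cdots S_{n-1}^\nu\bigr).
\end{equation}
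The entries of $S_i^\nu$ have bidegree $(\nu_i,\nu_i)$. Hence the term of
index $\nu$ sends $\ket\mu$ to a multiple of $\ket{\mu-\nu}$.

$(i)$ By the definition of the product in $\Fun$, we have
$S_i^{L\otimes L'}=S_i^LS_i^{L'}$. For $i\ne j$ the operators $S_i^{L'}$ and
$S_j^L$ act in different tensor factors, so they commute. It follows that
$H_{L\otimes L'}=H_LH_{L'}$. Also $H_{L\oplus L'}=H_L+H_{L'}$, and the trivial
module gives the identity. The representation ring is generated by the
modules $L(\omega_k)$, so it is enough to consider these.

The weights of $L(\omega_k)$ are the $\nu\in W\omega_k$, each of multiplicity
one, and its simple $\U_i$-summands have dimension $1$ or $2$. Therefore
$S_i^\nu$ is $a$, $1$ or $d$, according as $\nu_i$ is $1$, $0$ or $-1$. By
\eqref{eq:blocks},
\begin{equation*}
 H_{L(\omega_k)}\ket\mu=\sum_{\nu\in W\omega_k}
 \Bigl(\prod_{i:\,\nu_i=1}(1-q^{\mu_i})\Bigr)\ket{\mu-\nu}.
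\end{equation*}
After the substitution $\nu\mapsto-\nu$, this is the Pieri rule
\eqref{eq:pieri} for $\chi_{\omega_{n-k}}=\bar\chi_{\omega_k}$.

$(ii)$ Only the term $\nu=0$ of \eqref{eq:blocks} contributes to $H_L(\mu)$.
Decomposing $L$ into simple $\U_i$-modules, we see that $S_i^0$ acts on the
part of $i$-spin $m$ as $\varphi_m$. So
\begin{equation*}
 H_L(\mu)=\Tr_{L[0]}\;p_{\mathbf m_1}(q^{\mu_1})\cdots
 p_{\mathbf m_{n-1}}(q^{\mu_{n-1}}).
\end{equation*}
The factors are bounded uniformly in $\mu$, and we sum over each $\mu_i$ by
Lemma \ref{l:one}. \qed

\section{Trace formulae}\label{sect:4}

Here $\g$ is any simply laced algebra.

\subsection{Products of traces}

The \emph{trace} of an intertwiner $\Phi:L\to L\otimes Y$ is
\begin{equation*}
 \Psi_\Phi=\sum_\nu e^\nu\,\Tr_{L[\nu]}\Phi\ \in\ \R[P]\otimes Y[0].
\end{equation*}
If $L=L(\mu)$, the coefficient of $e^\mu$ is $\langle\Phi\rangle$. We extend
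the scalar product of $Y$ bilinearly over $\R[P]$.

\begin{xlemma}\label{l:pair}
Let $\Phi:L\to L\otimes Y$ and $\Phi':L'\to L'\otimes Y$ be intertwiners. Let
$X_\lambda$ be the operator $f\mapsto(1\otimes\Phi'^*)(f\otimes1_Y)\Phi$ on
$\Hom_\U(L,L(\lambda)\otimes L')$. Then
\begin{equation*}
 (\Psi_\Phi,\overline\Psi_{\Phi'})=\sum_\lambda(\Tr X_\lambda)\,\chi_\lambda .
\end{equation*}
If $L$ and $L'$ are simple and not isomorphic, then
$[(\Psi_\Phi,\overline\Psi_{\Phi'})\Delta]_0=0$.
\end{xlemma}
\begin{proof}
Write $\Phi=\sum_s\Phi_s\otimes y_s$ and $\Phi'=\sum_s\Phi'_s\otimes y_s$,
where $y_s$ is an orthonormal basis of weight vectors. Consider the operator
\begin{equation*}
 \mathcal X:z\mapsto\Phi'^*(z\otimes1)\Phi=\sum_s\Phi_s'^*z\,\Phi_s
\end{equation*}
on $\Hom_\R(L,L')$. It preserves the subspace of maps which lower weights by
a given $\eta\in P$. Its trace on that subspace is
\begin{equation*}
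 \sum_\nu\ \sum_{s:\,y_s\in Y[0]}
 \Tr_{L[\nu]}\Phi_s\cdot\Tr_{L'[\nu-\eta]}\Phi'_s ,
\end{equation*}
which is the coefficient of $e^\eta$ in $(\Psi_\Phi,\overline\Psi_{\Phi'})$.

By duality and semisimplicity, the map $\ell\otimes f\mapsto(\ell\otimes1)f$
is an isomorphism
\begin{equation*}
 \bigoplus_\lambda L(\lambda)^*\otimes\Hom_\U(L,L(\lambda)\otimes L')
 \longrightarrow\Hom_\R(L,L').
\end{equation*}
It carries $\bigoplus_\lambda1\otimes X_\lambda$ to $\mathcal X$. The maps
which lower weights by $\eta$ correspond to $\ell\in L(\lambda)[\eta]^*$.
This proves the formula. The last assertion follows from \eqref{eq:orth},
because the term $\lambda=0$ is then absent.
\end{proof}

\subsection{Admissible functions}

Apply \ref{subsect:prv} to $\U_i$. A nonzero intertwiner
$L_i(\mu)\to L_i(\mu)\otimes L_i(m\alpha_i)$ exists if and only if
$\mu_i\ge m$, and then it is unique up to a scalar. Its trace is a zero weight
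vector times a function
\begin{equation*}
 g_{i,m,\mu}=e^\mu+\dots+\gamma\,e^{s_i\mu},\qquad\gamma\ne0,
\end{equation*}
supported on the segment from $\mu$ to $s_i\mu$. (If $\mu_i=0$, this is the
single term $e^\mu$.) Let $\G_{i,m}\subset\R[P]$ be the span of the
$g_{i,m,\mu}$ with $\mu_i\ge m$.

Call $F\in\R[P]\otimes Y[0]$ \emph{admissible} if, for all $i$ and $m$, its
component of $i$-spin $m$ lies in $\G_{i,m}\otimes Y[0]$. The trace of any
intertwiner $L\to L\otimes Y$ is admissible. Indeed, decompose $L$ and $Y$
into simple graded $\U_i$-modules; only the blocks
$L_i(\mu)\to L_i(\mu)\otimes L_i(m\alpha_i)$ contribute to the trace.

For $F=\sum_\mu e^\mu F_\mu\ne0$, the \emph{radius} of $F$ is the largest
$|\mu|$ with $F_\mu\ne0$. The weights at which it is attained will be called
extreme.

\begin{xlemma}\label{l:span}
Let $F\ne0$ be admissible.

$(i)$ The set of extreme weights of $F$ is $W$-invariant. If $\mu$ is extreme
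and dominant, then only $i$-spins $m\le\mu_i$ occur in $F_\mu$.

$(ii)$ $F$ is a sum of traces of intertwiners $L(\mu)\to L(\mu)\otimes Y$ for
which $|\mu|$ does not exceed the radius of $F$.
\end{xlemma}
\begin{proof}
$(i)$ Let $\mu$ be extreme, and suppose that $F_\mu$ has a nonzero component
of $i$-spin $m$. On the line $\mu+\Z\alpha_i$, the component of $F$ of
$i$-spin $m$ is a sum of terms $g_{i,m,\nu}\otimes y_\nu$. Take the largest
$\nu$ with $y_\nu\ne0$. Then $F_\nu\ne0$ and $F_{s_i\nu}\ne0$, and $\mu$ lies
on the segment from $\nu$ to $s_i\nu$. An interior point of this segment is
shorter than its ends, so $\mu$ is $\nu$ or $s_i\nu$. Hence $s_i\mu$ is
extreme and $|\mu_i|=\nu_i\ge m$.

$(ii)$ For each dominant extreme $\mu$, part $(i)$ and \ref{subsect:prv} give
an intertwiner $\Phi$ on $L(\mu)$ with $\langle\Phi\rangle=F_\mu$. The weights
of $L(\mu)$ outside $W\mu$ are shorter than $\mu$. So, after subtracting all
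these traces from $F$, we get an admissible function with no dominant weight
of the former radius. By $(i)$, it is zero or has smaller radius. We conclude
by induction.
\end{proof}

\subsection{The vector $\xi$}

Recall that $A=L(\theta)^{\otimes r}$ and that
\begin{equation*}
 \xi=\sum_{\sigma\in\mathfrak S_r}\operatorname{sgn}(\sigma)\,
 x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(r)}
\end{equation*}
for a basis $x_1,\dots,x_r$ of $L(\theta)[0]$. A change of basis multiplies
$\xi$ by a scalar.

\begin{xlemma}\label{l:xi}
The vector $\xi$ has $i$-spin $1$ for every $i$.
\end{xlemma}
\begin{proof}
In $L(\theta)$ the weight $\alpha_i$ has multiplicity one, and $2\alpha_i$ is
not a weight. So we may choose the basis with $x_1$ of $i$-spin $1$ and
$x_2,\dots,x_r$ invariant under $\U_i$. On each term of $\xi$ the algebra
$\U_i$ then acts through the single factor $x_1$.
\end{proof}

By \ref{subsect:prv}, there is a unique intertwiner
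$\Phi_0:L(\rho)\to L(\rho)\otimes A$ with $\langle\Phi_0\rangle=\xi$. The
operator $\Phi_0^*\Phi_0$ is a positive scalar, so a positive multiple $\Phi$
of $\Phi_0$ is an isometry. This is the intertwiner in \eqref{eq:B}.

\begin{proposition}\label{p:den}
$\Psi_{\Phi_0}=\delta_q\,\xi$, where
$\delta_q=e^\rho\prod_{\alpha\in R^+}(1-qe^{-\alpha})$.
\end{proposition}
\begin{proof}
We first show that $\delta_q\xi$ is admissible. Take orthonormal weight bases
$l_+,l_-$ of $L_i(\omega_i)$ and $y_+,y_0,y_-$ of $L_i(\alpha_i)$ such that
$f_il_+=l_-$ and $f_iy_+=\kappa y_0$, where $\kappa^2=v+v^{-1}$. The vector
\begin{equation*}
 l_+\otimes y_0-v^{3/2}\kappa\;l_-\otimes y_+
\end{equation*}
is killed by $e_i$. Its image under $f_i$ contains $l_-\otimes y_0$ with the
coefficient $1-v\kappa^2=-q$. Hence
$g_{i,1,\omega_i}=e^{\omega_i}(1-qe^{-\alpha_i})$, and
\begin{equation*}
 \delta_q=g_{i,1,\omega_i}\cdot e^{\rho-\omega_i}
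 \prod_{\alpha\in R^+\setminus\{\alpha_i\}}(1-qe^{-\alpha}).
\end{equation*}
The second factor is $s_i$-invariant, so it is a combination of characters of
graded $\U_i$-modules $L$. The product $\ch L\cdot g_{i,1,\omega_i}$ is the
trace of an intertwiner from $L\otimes L_i(\omega_i)$ to
$L\otimes L_i(\omega_i)\otimes L_i(\alpha_i)$, and therefore lies in
$\G_{i,1}$. Thus $\delta_q\in\G_{i,1}$ for all $i$, and $\delta_q\xi$ is
admissible by Lemma \ref{l:xi}.

Put $D=\Psi_{\Phi_0}-\delta_q\xi$, and suppose that $D\ne0$. This function is
admissible, is supported on the weights of $L(\rho)$, and has $D_\rho=0$. By
Lemma \ref{l:span}$(i)$, its radius is less than $|\rho|$.

Since $\xi$ has $i$-spin $1$, the function $(D,\xi)$ lies in $\G_{i,1}$ for
every $i$. So $(D,\xi)\xi$ is admissible. If it were nonzero, it would have a
dominant extreme weight $\mu$ with all $\mu_i\ge1$, and then
$|\mu|\ge|\rho|$. This is impossible, so $(D,\xi)=0$.

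By Lemma \ref{l:span}$(ii)$, $D$ is a sum of traces on modules $L(\mu)$ with
$\mu\ne\rho$. Lemma \ref{l:pair} now gives
\begin{equation*}
 0=[(\Psi_{\Phi_0},\overline D)\Delta]_0=[(D,\overline D)\Delta]_0 .
\end{equation*}
On the compact torus $(D,\overline D)$ is the squared Hermitian norm of $D$,
and $\Delta$ is positive almost everywhere. Hence $D=0$, a contradiction.
\end{proof}

\section{Proof of the multiplicity formulae}\label{sect:5}

\subsection{The case of $\sll_n$}

\begin{xtheorem}\label{th:A}
Let $\g=\sll_n$, $0<q<1$ and $0\le t<1$. Formula \eqref{eq:A} holds for every
$\lambda\in P^+$. In particular,
\begin{equation*}
 \GM_\lambda(-q)=\prod_{i=1}^{n-1}(1-q^{2i+1})\cdot
 \Tr_{L(\lambda)[0]}B_1(q^2)B_2(q^4)\cdots B_{n-1}(q^{2n-2}).
\end{equation*}
\end{xtheorem}
\begin{proof}
Let $L=L(\lambda)$. By Proposition \ref{p:H}$(i)$ and \eqref{eq:norm},
\begin{equation*}
 H_L(\mu)=\frac{[\bar\chi_\lambda\Wh_\mu\overline{\Wh}_\mu\Delta_{q,0}]_0}
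 {C\,(q)_\mu}.
\end{equation*}
Multiply by $t^{\deg\mu}$ and sum over $\mu$. The terms of \eqref{eq:cauchy}
are nonnegative on the torus and their sum is bounded, so we may sum under
the integral. This gives
\begin{equation*}
 \sum_\mu t^{\deg\mu}H_L(\mu)
 =\frac{C'}{C}\,[\bar\chi_\lambda\Delta_{q,t}]_0 .
\end{equation*}
By Proposition \ref{p:H}$(ii)$ with $u_i=t^i$, the left-hand side is the
trace in \eqref{eq:A} divided by $\prod_{i=1}^{n-1}(1-t^i)$. Dividing by the
same equality for $\lambda=0$, we obtain \eqref{eq:A}. The second formula
follows from \eqref{eq:start}.
\end{proof}

Each $\beta_m$ is a Blaschke product. So $B_i(u)$ is a contraction for
$|u|\le1$, and is unitary for $|u|=1$. This yields a bound which persists for
complex $t$, where the weight $\Delta_{q,t}$ is no longer positive.

\begin{xcorollary}
For $\sll_n$ and $0<q<1$, the function $t\mapsto\av{\chi_\lambda}$ is rational
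and has no poles in the closed unit disc. On that disc
$|\av{\chi_\lambda}|\le\dim V(\lambda)[0]$. \qed
\end{xcorollary}

\subsection{Two checks}

Let $\lambda=\theta$. Then $B_i(u)=1-(1-\beta_1(u))\Pi_i$, where $\Pi_i$ is
the orthogonal projection on the line spanned by $f_ix_{\alpha_i}$, and
$x_{\alpha_i}$ is a unit vector of weight $\alpha_i$. The vectors
$f_ix_{\alpha_i}$ have squared length $v+v^{-1}$. Two of them have scalar
product $\pm1$ for adjacent indices, and $0$ for other distinct indices. Hence
$\Tr\Pi_i\Pi_{i+1}=q/(1+q)^2$, and every other product of two or more $\Pi_i$
with increasing indices has trace zero. Formula \eqref{eq:A} becomes
\begin{align*}
 \av{\chi_\theta}
 &=\sum_{i=1}^{n-1}\frac{t^i-q}{1-qt^i}
  +\sum_{i=1}^{n-2}\frac{q(1-t^i)(1-t^{i+1})}{(1-qt^i)(1-qt^{i+1})}\\
 &=\frac{(t-q)(1+t+\dots+t^{n-2})}{1-qt^{n-1}},
\end{align*}
where the second equality follows by induction on $n$. At $t=q^2$ this is the
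formula of Joseph and Bazlov for $\sll_n$.

Next, both sides of \eqref{eq:A} are rational in $v$. The operator $B_i(u)$
preserves the crystal lattice, and at $v=0$ it multiplies an element $b$ of
weight zero of the crystal basis by $u^{\varepsilon_i(b)}$. The average
$\langle\chi_\lambda\rangle_{0,t}$ is the generating function of the
generalized exponents of $V(\lambda)$. So \eqref{eq:A} specializes to
\begin{equation*}
 \langle\chi_\lambda\rangle_{0,t}=\sum_{b\text{ of weight }0}
 t^{\varepsilon_1(b)+2\varepsilon_2(b)+\dots+(n-1)\varepsilon_{n-1}(b)},
\end{equation*}
which is the formula of \cite{LLT}.

\subsection{The simply laced case}

\begin{xtheorem}\label{th:B}
Let $\g$ be simply laced and $0<q<1$. Formula \eqref{eq:B} holds for every
$\lambda\in P^+$.
\end{xtheorem}
\begin{proof}
Apply Lemma \ref{l:pair} with $L=L'=L(\rho)$ and $\Phi'=\Phi$. By Proposition
\ref{p:den}, there is a constant $\gamma>0$ such that
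\begin{equation*}
 \sum_\lambda(\Tr X_\lambda)\,\chi_\lambda=\gamma\,\delta_q\bar\delta_q
 =\gamma\prod_{\alpha\in R}(1-qe^\alpha).
\end{equation*}
Comparing with \eqref{eq:char}, we get
$\Tr X_\lambda=\gamma(1-q)^{-r}\GM_\lambda(-q)$. Since $\Phi^*\Phi=1$, the
operator $X_0$ is the identity of a one-dimensional space. Therefore
$\Tr X_\lambda=\GM_\lambda(-q)/\GM_0(-q)$.
\end{proof}

\subsection{The inequality}

The operator $\mathcal X$ in the proof of Lemma \ref{l:pair} is a positive
map when $\Phi'=\Phi$. The spin module supplies a similar map in all types.

\begin{xtheorem}\label{th:C}
Inequality \eqref{eq:C} holds for every simple $\g$, every $\lambda\in P^+$
and every real $x$.
\end{xtheorem}
\begin{proof}
We have $\GM_\lambda(x)=x^{\dim\g}\GM_\lambda(1/x)$. By this and by
continuity, we may assume that $-1<x\le1$.

Let $K$ be the simply connected compact group associated with $\g$, and
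$\mathfrak k$ its Lie algebra. Put $E=\mathfrak k\oplus\R^\epsilon$, where
$\epsilon\in\{0,1\}$ makes the dimension even. The complex Clifford algebra
of $E$ is $\End S$, where $S$ is the spin module. It is isomorphic to
$\Lambda E_\C$ as an $O(E)$-module, and each $\sigma\in O(E)$ acts on it as
conjugation by a unitary operator $w_\sigma$. The character of $S$ is a
multiple of $\chi_\rho$, so $S=V(\rho)\otimes Z$ with $K$ acting trivially on
$Z$, as in \cite{Ko}. Let $z_\sigma\in\End V(\rho)$ be the partial trace of
$w_\sigma$ over $Z$. Then for $k\in K$
\begin{equation*}
 \Tr_{\Lambda E}(\sigma k)=|\Tr_S(w_\sigma k)|^2
 =|\Tr_{V(\rho)}(z_\sigma k)|^2 .
\end{equation*}

Fix an orthonormal basis of $E$. Let $\sigma$ be a random diagonal matrix
whose entries are independent signs of mean $x$. The mean of $\sigma$ acts on
$\Lambda^jE$ by $x^j$. Writing $\mathbf E$ for the mean, we get
\begin{equation}\label{eq:mean}
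 (1+x)^\epsilon\sum_\lambda\GM_\lambda(x)\chi_\lambda(k)
 =\mathbf E\,|\Tr_{V(\rho)}(z_\sigma k)|^2 .
\end{equation}
Define an operator $T$ on $\End V(\rho)$ by
\begin{equation*}
 T(y)=\mathbf E\int_K(gz_\sigma g^{-1})\,y\,(gz_\sigma g^{-1})^*\,dg .
\end{equation*}
It commutes with $K$. The trace of $T\circ\Ad k$ is the average of
\eqref{eq:mean} over the conjugacy class of $k$, so it is equal to
\eqref{eq:mean}. Hence the trace of $T$ on the multiplicity space of
$V(\lambda)$ in $\End V(\rho)$ is $(1+x)^\epsilon\GM_\lambda(x)$. That space
has dimension $N_\lambda$.

For $\lambda=0$ this says that $T(1)=\gamma\cdot1$ with
$\gamma=(1+x)^\epsilon\GM_0(x)$. By the Cauchy--Schwarz inequality,
$\|T(y)\|\le\gamma\|y\|$ in the operator norm. So every eigenvalue of $T$ has
absolute value at most $\gamma$, and \eqref{eq:C} follows.
\end{proof}

Divide \eqref{eq:C} by $|1+x|^r$ and let $x$ tend to $-1$. By
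\eqref{eq:char}, we obtain a bound for the expansion of the discriminant.

\begin{xcorollary}
For every simple $\g$, the coefficient of $\chi_\lambda$ in
$\prod_{\alpha\in R}(1-e^\alpha)$ has absolute value at most
$N_\lambda\prod_{i=1}^r(2d_i+1)$. Equality holds for $\lambda=0$. \qed
\end{xcorollary}

\end{document}
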